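\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha'}
\newcommand{\Te}{\Theta}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\STr}{\operatorname{STr}}

\begin{document}

\begin{center}
\textbf{\Large Winding Modes and Morita Equivalence \\
of the D-Brane Action in Non-Constant Backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
We prove that the Dirac-Born-Infeld and Wess-Zumino actions on a
noncommutative $p$-torus are Morita invariant in closed string backgrounds
that depend on position and carry winding, with the non-abelian transverse
scalars included. The proof rests on the Morita transformation law of open
Wilson lines, which we derive for any noncommutativity, module and
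connection, and which contains the cocycle sign of closed string T-duality.
The R-R current of given momentum and winding transforms as an $SO(p,p,Z)$
spinor, is conserved off shell, and vanishes unless level matching holds.
It is the only covariant and conserved extension of the known finite
momentum current. We also prove the Morita invariance, to all orders in
$\al$, of the regulated disk coupling to every NS-NS and R-R oscillator
state.
\end{abstract}
\vspace{2cm}
\newpage

Gauge theory on a noncommutative torus entered string theory through the
compactification of Matrix theory \cite{CDS}. Its Morita equivalences are
governed by the T-duality group $SO(p,p,Z)$ \cite{RS,AS,PS}, and an
equivalence is now known to exist for every group element whose action on
the noncommutativity parameter $\Te$ is defined \cite{Li}. The D-brane
charges transform as a spinor of this group \cite{AS}, and so do the R-R
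potentials \cite{BMZ,FOT}.

The Dirac-Born-Infeld (DBI) theory has the same symmetry \cite{HV}. Ryang
\cite{SR} showed that, for the Seiberg-Witten action with modulus $\Phi$
\cite{SW}, the Morita rules follow from T-duality at finite $\al$. That
work established the invariance of the DBI action and of the Wess-Zumino
(WZ) action of D5-branes. Wang, Yue and Shi \cite{WYS} simplified the R-R
rules by inserting $\Phi$ in the WZ term and treated $p\le 6$. Liu and
Michelson \cite{LM} identified the zero momentum R-R couplings with the
K-theory charges and discussed their T-duality. In all these duality
statements the closed string fields are constant.

A non-constant closed string field couples to an open Wilson line
\cite{IIKK}, along which the field strengths are smeared \cite{Liu}. The
R-R couplings of this kind were found for noncompact branes in Refs.
\cite{OO,MS,LM}. Okawa and Ooguri \cite{OO} proved their conservation for
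noncommutativity of maximal rank, and the commutative non-abelian case
\cite{My} was treated in Ref. \cite{Ci}. The Morita map of Wilson lines has
been worked out when one of the two tori is commutative, so that $\Te$ is
rational \cite{AMNS,GT}. In particular Guralnik and Troost \cite{GT} found
on the two-torus that it mixes momentum with winding. The finite momentum
couplings therefore cannot be Morita invariant by themselves. To our
knowledge an invariant completion has not been given.

We will construct this completion for every $\Te$, every projective module
and every smooth field configuration. After extending the transformation
of the open string parameters to a general background, we determine how a
general Morita bimodule acts on open Wilson lines, including the phase.
This gives the invariance of the DBI action with its nonlinear dependence
on non-constant NS-NS fields, and of the WZ action with arbitrary momentum
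and winding modes. We then prove that the R-R current is conserved and
unique. Finally we pass from straight lines to arbitrary contours, which
brings in the derivative corrections and the massive closed string states.

We use units $2\pi\sqrt{\al}=1$ and absorb a factor $2\pi\al$ into $B$,
$\Phi$ and $F$. The branes extend along $t=x^0$ and wrap the torus
$x^i\sim x^i+1$, $i=1,\cdots,p$, with $2\le p\le 9$. The noncompact
transverse coordinates are $y^I$, and $\mu$ runs over all ten directions.
An element $h$ of $SO(p,p,Z)$ acts on the momentum and winding numbers
$k=(m,w)$ and on the antisymmetric matrix $\Te$ by
\begin{equation}
m'=am+bw,\quad w'=cm+dw,\qquad \Te'=(c+d\Te)A^{-1},\quad A=a+b\Te .
\label{h}
\end{equation}
It preserves $m\cdot w$, so that $a^tc$ and $b^td$ are antisymmetric and
$a^td+c^tb=1$. We assume throughout that $A$ is invertible, as is needed
for $\Te'$ to exist, and write $A^{-t}=(A^{-1})^t$. Let
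\begin{equation}
\ell=w-\Te m,\qquad \ell'=w'-\Te'm',\qquad \beta=A^{-1}b .
\end{equation}
Substituting $w=\ell+\Te m$ in (\ref{h}) gives $m'=Am+b\ell$ and
$\ell'=(d-\Te'b)\ell$. Since $m\cdot\ell=m\cdot w$ is invariant, a
comparison of coefficients yields
\begin{equation}
m'=Am+b\ell,\qquad \ell'=A^{-t}\ell,\qquad \beta^t=-\beta .
\label{tri}
\end{equation}

Extend $a,d,A$ to ten dimensions by the unit matrix and $b,c,\Te$ by zero.
The matrix $E=g+B$, whose components are all allowed to be nonzero, and the
string coupling transform as
\begin{equation}
E'=(aE+b)(cE+d)^{-1},\qquad g_s'=g_s|\det(cE+d)|^{-1/2}.
\label{E}
\end{equation}
With $\Pi$ the projector on the directions $0,\cdots,p$ and
$\Pi_\perp=1-\Pi$ we define
\begin{equation}
N=\Pi E+\Pi_\perp,\qquad L=\Pi+\Pi_\perp E-\Te E .
\label{NLdef}
\end{equation}
For a real vector with momentum $Ev$ and winding $v$, the torus components
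of $Nv$ and $Lv$ are $m$ and $\ell$, and $h$ does not affect the other
components. The image of this vector under $h$ has momentum $E'v'$ and
winding $v'=(cE+d)v$. Thus (\ref{tri}) implies
\begin{equation}
N'(cE+d)=AN+bL,\qquad L'(cE+d)=A^{-t}L .
\label{NL}
\end{equation}
Both $cE+d$ and $L$ are invertible when the spatial metric is positive,
because a vector in either kernel is spatial and obeys $v\cdot Ev=0$. The
open string parameters $G+\Phi=NL^{-1}$ and $G_s=g_s|\det L|^{-1/2}$, with
$G$ symmetric and $\Phi$ antisymmetric, then satisfy
\begin{equation}
G'=AGA^t,\qquad \Phi'=A(\Phi+\beta)A^t,\qquad G_s'=|\det A|^{1/2}G_s .
\label{open}
\end{equation}
For block diagonal $E$ the torus block obeys $(G+\Phi)^{-1}=E^{-1}-\Te$,
and (\ref{open}) is the result of Ref. \cite{SR}.

We turn to the gauge theory. The smooth noncommutative torus $\cA_\Te$
consists of the rapidly convergent series in unitaries $u_m$ with
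$u_mu_n=e^{i\pi m\cdot\Te n}u_{m+n}$. The branes carry a finitely generated
projective right module $\cE$ with a hermitian connection $\na_i$. If $U_m$
denotes right multiplication by $u_m$, then
\begin{equation}
[\na_i,U_m]=2\pi i\,m_iU_m,\qquad U_mU_n=e^{-i\pi m\cdot\Te n}U_{m+n}.
\label{U}
\end{equation}
Adjoint fields are endomorphisms of $\cE$, that is, operators commuting
with all $U_m$. We let $\na_0$ be the covariant time derivative and put
$\na_I=2\pi iX^I$, where $X^I$ are the hermitian transverse scalars. The
field strength, which includes $[\na_i,X^I]$ and $2\pi i[X^I,X^J]$, and the
canonical trace on endomorphisms, which includes the integral over the
torus, obey
\begin{equation}
[\na_\mu,\na_\nu]=2\pi iF_{\mu\nu},\qquad
\Tr[\na_\mu,O]=\delta_\mu^0\,\partial_t\Tr O .
\label{F}
\end{equation}

A closed string mode is labelled by $K=(m,w,q)$, where $q$ is the
transverse momentum, and $K'=(m',w',q)$. We extend $\ell$ by $\ell^0=0$ and
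$\ell^I=q_I$. By (\ref{U}), moving $U_n$ through $e^{\ell\cdot\na}U_m$
produces the factor $e^{2\pi in\cdot(\ell+\Te m)}=e^{2\pi in\cdot w}=1$.
Hence $e^{\ell\cdot\na}U_m$ is a unitary endomorphism. It is the straight
open Wilson line of extent $\ell$ and momentum $m$. For an endomorphism $Y$
we set $Y(\tau)=e^{\tau\ell\cdot\na}Ye^{-\tau\ell\cdot\na}$ and
\begin{align}
W_K(Y)&=\Tr\big(e^{\ell\cdot\na+Y}U_m\big) \nonumber\\
&=\sum_{n\ge0}\int_{0<\tau_1<\cdots<\tau_n<1}d^n\tau\,
\Tr\big(Y(\tau_1)\cdots Y(\tau_n)\,e^{\ell\cdot\na}U_m\big).
\label{W}
\end{align}
This function of $t$ is gauge invariant. The $n$-th term is bounded by
$\|Y\|^n\Tr 1/n!$ uniformly in $K$. The symmetrized trace along the line
\cite{Liu,OO} of a polynomial $f$ in the field strengths is
\begin{equation}
\STr_K f(F)=f\Big(\frac{\partial}{\partial s}\Big)\,
W_K\Big(\sum_{\mu<\nu}s^{\mu\nu}F_{\mu\nu}\Big)\Big|_{s=0}.
\end{equation}
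The endomorphism $O=e^{\ell\cdot\na+Y}U_m$ satisfies
$[\ell\cdot\na+Y,O]=2\pi i(m\cdot w)O$, and the left side has zero trace.
Therefore
\begin{equation}
W_K(Y)=0\qquad\mbox{unless}\qquad m\cdot w=0 ,
\label{lm}
\end{equation}
which is the level matching condition for the lowest closed string states.

The input we take from the literature is the following theorem
\cite{AS,Li}. For each $h$ with $A$ invertible there is an equivalence
bimodule $P$, with $\cA_\Te$ acting on the left and $\cA_{\Te'}$ on the
right, such that $\cA_\Te$ is the full endomorphism algebra of the right
module. It has a hermitian connection $\na^P$ with
\begin{gather}
[\na^P_i,u_m]=2\pi i\,m_iu_m,\qquad
[(A\na^P)_i,U'_{m'}]=2\pi i\,m'_iU'_{m'}, \nonumber\\
[\na^P_i,\na^P_j]=-2\pi i\beta_{ij}.
\label{P}
\end{gather}
This is the conjugate of the bimodule in Section 4 of Ref. \cite{Li}, whose
blocks $A,B,C,D$ are our $d,c,b,a$. The dual configuration is
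$\cE'=\cE\otimes_{\cA_\Te}P$ with $\na'=A(\na\otimes1+1\otimes\na^P)$,
where $\na^P_0=\na^P_I=0$. Endomorphisms are identified by
$O\mapsto O\otimes1$, and one has \cite{AS,HV,KS}
\begin{equation}
F'=A(F-\beta)A^t,\qquad \Tr'O=|\det A|^{-1/2}\Tr O .
\label{Mor}
\end{equation}

To transform the Wilson line, consider the operator
$V_k=e^{\ell\cdot\na^P}U'_{m'}$ on $P$. Since
$\ell\cdot\na^P=\ell'\cdot A\na^P$, it is a Wilson line of the right module
$P$, and hence a unitary element of $\cA_\Te$. From (\ref{P}) and
(\ref{tri}),
\begin{equation}
[\na^P_i,V_k]=2\pi i(A^{-1}m'-\beta\ell)_iV_k=2\pi i\,m_iV_k .
\end{equation}
The only elements of $\cA_\Te$ with this property are the multiples of
$u_m$. So $V_k=\chi(k)u_m$ for some phase $\chi(k)$. We find it by
multiplying two such operators:
\begin{align}
V_kV_{\tilde k}
&=\exp\big[-i\pi(2m'\cdot\tilde\ell'+\ell\cdot\beta\tilde\ell
+m'\cdot\Te'\tilde m')\big]V_{k+\tilde k} \nonumber\\
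&=\exp\big[-i\pi(m\cdot\tilde\ell+m'\cdot\tilde w')\big]V_{k+\tilde k}.
\end{align}
The second line uses $\Te'\tilde m'=\tilde w'-\tilde\ell'$ and
$m'\cdot\tilde\ell'=m\cdot\tilde\ell-\ell\cdot\beta\tilde\ell$. On the
other hand
$u_mu_{\tilde m}=e^{i\pi(m\cdot\tilde w-m\cdot\tilde\ell)}u_{m+\tilde m}$.
The dependence on $\Te$ cancels between the two products, leaving
\begin{equation}
\chi(k)\chi(\tilde k)=(-1)^{m'\cdot\tilde w'-m\cdot\tilde w}\,
\chi(k+\tilde k).
\label{coc}
\end{equation}
The exponent equals
$m\cdot a^tc\,\tilde m+w\cdot b^td\,\tilde w+bw\cdot c\tilde m
-cm\cdot b\tilde w$, so one solution is
\begin{equation}
\chi(k)=(-1)^{\sum_{i<j}[(a^tc)^{ij}m_im_j+(b^td)_{ij}w^iw^j]
+bw\cdot cm}.
\label{chi}
\end{equation}
Any other solution differs from it by a character of $Z^{2p}$. As
$(m',\ell)$ are linear coordinates on $R^{2p}$, this character can be
written $e^{2\pi i(m'\cdot v_1+\ell\cdot v_2)}$ with real $v_1,v_2$. It is
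removed by $U'_{m'}\to e^{-2\pi im'\cdot v_1}U'_{m'}$ and
$\na^P\to\na^P-2\pi iv_2$, which preserve (\ref{P}) and only fix the origin
of the dual torus and of its constant gauge potentials. We make this
choice, so that (\ref{chi}) holds.

On an element $\zeta\otimes\rho$ of $\cE'$ we now have
\begin{equation}
e^{\ell'\cdot\na'}U'_{m'}(\zeta\otimes\rho)
=e^{\ell\cdot\na}\zeta\otimes V_k\rho
=\chi(k)\,(U_me^{\ell\cdot\na}\zeta)\otimes\rho .
\label{line}
\end{equation}
Here $U_m$ commutes with $e^{\ell\cdot\na}$ because $m\cdot\ell$ is an
integer. The insertions $Y(\tau)$ are the same in the two theories. With
(\ref{Mor}) we conclude that \emph{for every $\Te$, module, connection and
insertion}
\begin{equation}
W'_{K'}(Y)=\chi(k)\,|\det A|^{-1/2}\,W_K(Y).
\label{main}
\end{equation}

The sign has a direct meaning in string theory. Closed string vertex
operators multiply with the cocycle $(-1)^{m\cdot\tilde w}$, and
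(\ref{coc}) is the condition for $|k\rangle\to\chi(k)|k'\rangle$ to
preserve their products, as T-duality must \cite{KZ,DRS}. As a check, take
the trivial line bundle with $\Te=0$ and $a=d=1$, $c=0$. The dual bundle
has flux $-b$, and (\ref{main}) says that its Wilson lines are supported at
$m'=bw'$ with the value $(-1)^{\sum_{i<j}b_{ij}w^iw^j}$. This is the phase
found in the boundary state of a magnetized brane \cite{DRS}.

We can now treat the DBI action. Let $E$ and $g_s$ depend on $t$ and on
$z=(x,\tilde x,y)$ through the modes $e^{2\pi iK\cdot z}$, where
$K\cdot z=m\cdot x+w\cdot\tilde x+q\cdot y$. As in double field theory
\cite{HKZ}, we take $k$ in a sublattice $\Lambda$ on which $m\cdot w$
vanishes identically. This covers the ordinary backgrounds, for which
$w=0$, and all their T-duals. On $\Lambda$ the integer form
$m\cdot\tilde w$ is antisymmetric, so the construction used in (\ref{chi})
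gives a sign $\sigma(k)$ with
\begin{equation}
\sigma(k)\sigma(\tilde k)=(-1)^{m\cdot\tilde w}\sigma(k+\tilde k).
\label{sig}
\end{equation}
It removes the cocycle from the vertex operators with $k\in\Lambda$ and is
part of the data of the background. For an ordinary background we take
$\sigma=1$. The dual background has the lattice $h\Lambda$ and the fields
(\ref{E}) at the point $z'$ defined by $K'\cdot z'=K\cdot z$. Its sign is
$\sigma'(k')=\chi(k)\sigma(k)$, which obeys (\ref{sig}) by (\ref{coc}).

For a numerical antisymmetric matrix $F$ put
\begin{align}
\cL(z;F)&=\frac{1}{G_s}|\det(G+\Phi+F)|^{1/2}
=\frac{1}{g_s}|\det(N+FL)|^{1/2} \nonumber\\
&=\sum_{k\in\Lambda}\int dq\,\cL_K(F)\,e^{2\pi iK\cdot z}.
\end{align}
The smearing prescription then defines the action
\begin{equation}
S_{DBI}=-2\pi\int dt\sum_{k\in\Lambda}\int dq\;\sigma(k)\STr_K\cL_K(F).
\label{DBI}
\end{equation}
As usual it is understood as a power series. We expand about a constant
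value of $F$ at which the determinant is nonzero, and transform that value
by (\ref{Mor}). For $\Te=0$ and $w=0$, the matrix $NL^{-1}$ is the T-dual
of $E$ in the transverse directions and (\ref{DBI}) is the action of Myers
\cite{My}. For constant block diagonal backgrounds and $X^I=0$ it is the
action of Refs. \cite{SW,SR}.

From (\ref{NL}) and (\ref{Mor}) we have $(N'+F'L')(cE+d)=A(N+FL)$. The
determinant of $cE+d$ cancels against $g_s'$, so
$\cL'(z';F')=|\det A|^{1/2}\cL(z;F)$ and hence
$\cL'_{K'}(F')=|\det A|^{1/2}\cL_K(F)$. Equation (\ref{main}) and
$\chi^2=1$ now give
\begin{equation}
\sigma'(k')\STr'_{K'}\cL'_{K'}(F')=\sigma(k)\STr_K\cL_K(F).
\end{equation}
Thus \emph{the DBI action (\ref{DBI}) is Morita invariant}, mode by mode
and order by order in the field strength.

For the WZ action let $C$ be the sum of the R-R potentials with the factor
$e^B$ included. The action is linear in $C$, so we allow modes $C_K(t)$
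with any $k\in Z^{2p}$ and absorb $\sigma$ into them. We regard $dt$,
$dx^i$ and $dy^I$ as operators of exterior multiplication and write
$\iota_\mu$ for the contractions. The R-R gauge transformation is
\cite{HKZ}
\begin{equation}
\delta C_K=\big(dt\,\partial_t+2\pi i\,\Gamma(K)\big)\lambda_K,\qquad
\Gamma(K)=m_idx^i+w^i\iota_i+q_Idy^I ,
\label{gauge}
\end{equation}
which is $\delta C=d\lambda$ for $w=0$. Introduce
\begin{equation}
\eta^\mu=(dt,\;dx^i-\Te^{ij}\iota_j,\;\iota_I),\qquad
\bar\eta_\mu=(\iota_0,\;\iota_i,\;dy^I).
\end{equation}
Their only nonzero anticommutators are
$\{\bar\eta_\mu,\eta^\nu\}=\delta_\mu^\nu$, and
$\Gamma(K)=m_i\eta^i+\ell^\mu\bar\eta_\mu$. Let $\omega$ be the linear
functional that extracts the coefficient of $dt\,dx^1\cdots dx^p$ from a
form. It satisfies $\omega\bar\eta_\mu=0$. We define
\begin{equation}
S_{WZ}=2\pi\int dt\sum_k\int dq\;J_KC_K,\qquad
J_K=\omega\,W_K\big(\tfrac12F_{\mu\nu}\eta^\mu\eta^\nu\big).
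\label{WZ}
\end{equation}
The series (\ref{W}) terminates here, and the current $J_K$ is bounded in
$K$.

To compare with known couplings, let
$R_\Te=\exp(\frac12\Te^{ij}\iota_i\iota_j)$. Then
$\eta^i=R_\Te dx^iR_\Te^{-1}$ and $\omega R_\Te=\omega$. We may therefore
replace $\eta^i$ by $dx^i$ in (\ref{WZ}) if we also replace $C$ by
$\hat C=R_\Te^{-1}C$. The exponent then consists of the two-form $F$, of
the terms $[\na_\alpha,X^I]dx^\alpha\iota_I$ with $\alpha=0,\cdots,p$,
which generate the pullback, and of the Myers term
$2\pi iX^IX^J\iota_I\iota_J$. For $w=0$ this is the finite momentum
coupling of Refs. \cite{OO,MS,LM}, in the form given in Ref. \cite{LM},
written for a general module on the torus.

Let $A_*$ be the automorphism of the exterior algebra that sends $dx^i$ to
$(A^tdx)^i$, and put
\begin{equation}
\hat h=\frac{|\det A|^{1/2}}{\det A}\,R_{\Te'}\,A_*\,
e^{\frac12\beta_{ij}dx^idx^j}R_\Te^{-1}.
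\label{spin}
\end{equation}
Conjugating by the factors in turn, and using $\omega A_*=\det A\,\omega$,
we find
\begin{equation}
\hat h\eta\hat h^{-1}=A^t\eta',\qquad
\hat h\bar\eta\hat h^{-1}=A^{-1}\bar\eta+b^t\eta',\qquad
\omega\hat h=|\det A|^{1/2}\,\omega\,e^{\frac12\eta\cdot\beta\eta}.
\label{conj}
\end{equation}
The first two relations and (\ref{tri}) give
$\hat h\Gamma(K)\hat h^{-1}=\Gamma(K')$. On the $2^p$-dimensional space of
torus forms, $A_*$ has determinant $(\det A)^{2^{p-1}}$ and the
exponentials are unipotent, so $|\det\hat h|=1$. The Clifford algebra
generates all real matrices on this space, and these two properties
therefore fix $\hat h$ up to sign. Hence $\hat h$ is the spinor
representative of $h$, and apart from its sign it does not depend on $\Te$.

By (\ref{Mor}) and (\ref{conj}) we have
$(\eta'\cdot F'\eta')\hat h=\hat h\,\eta\cdot(F-\beta)\eta$. Applying
(\ref{main}) and then the last relation in (\ref{conj}), we obtain
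\begin{equation}
J'_{K'}\hat h=\chi(k)|\det A|^{-1/2}\,\omega\hat h\,
W_K\big(\tfrac12\eta\cdot(F-\beta)\eta\big)=\chi(k)J_K .
\label{cov}
\end{equation}
Thus \emph{the WZ action (\ref{WZ}) is Morita invariant when the R-R modes
transform by closed string T-duality},
\begin{equation}
C'_{K'}=\chi(k)\,\hat h\,C_K .
\end{equation}
For $K=0$ and $\det A>0$ this reads
$\hat C'=(\det A)^{-1/2}\exp(\frac12(bA^t)_{ij}dx^idx^j)A_*\hat C$. Its
components for $p=5$ are the rules of Ref. \cite{SR}, and
$e^{-\Phi}\hat C$ obeys the homogeneous rules of Ref. \cite{WYS}.

Since $C$ is no longer constant, we must also prove invariance under
(\ref{gauge}). We adapt the argument by which Bismut \cite{Bi} showed that
the Chern character on loop space is equivariantly closed. Superconnections
were applied to the Myers term in Ref. \cite{TTU}, and the T-duality of
Bismut's form on ordinary circle bundles is studied in Ref. \cite{HM}. On
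$\cE$-valued forms let
\begin{equation}
Q=\eta^\mu\na_\mu+2\pi i\,\ell^\mu\bar\eta_\mu,\qquad
H=\ell\cdot\na+\tfrac12F_{\mu\nu}\eta^\mu\eta^\nu .
\end{equation}
Then $Q^2=2\pi iH$, so $Q$ commutes with $e^H$. From (\ref{U}) it follows
that
\begin{equation}
[Q,e^HU_m]=2\pi i\,m_i\eta^i\,e^HU_m .
\end{equation}
The operator $e^HU_m$ is an even polynomial in $\eta$ whose coefficients
are endomorphisms. By (\ref{F}) its trace $T$ obeys
$\eta^0\partial_tT+2\pi i[\ell\cdot\bar\eta,T]=2\pi i\,m_i\eta^iT$. We
apply $\omega$ on the left and use $\omega\bar\eta_\mu=0$ to get
\begin{equation}
\partial_tJ_K\,\eta^0=2\pi i\,J_K\Gamma(K).
\label{cons}
\end{equation}
The variation of $J_KC_K$ is therefore the total derivative
$\partial_t(J_K\eta^0\lambda_K)$. So \emph{the WZ action is R-R gauge
invariant}, without use of the equations of motion and for any rank of
$\Te$.

As an illustration take $p=2$, static fields and $X^I=0$. The coefficients
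of $C_0$ and $C_{012}$ in $J_KC_K$ are the D0 and D2 densities
\begin{equation}
\rho_0=\Tr\big(F_{12}\,e^{\ell\cdot\na}U_m\big),\qquad
\rho_2=\Tr\big((1+\Te^{12}F_{12})\,e^{\ell\cdot\na}U_m\big).
\end{equation}
Equation (\ref{cons}) gives $m_1\rho_2+w^2\rho_0=0$ and
$m_2\rho_2-w^1\rho_0=0$. For $w=0$ these say that the D2 density is
uniform, as on the plane \cite{OO}. For $w\neq0$ they tie it to the D0
density.

We next show that the winding terms in (\ref{WZ}) are forced. Suppose that
currents $\tilde J_K$ are assigned to all $\Te$, modules and field
configurations. We claim that \emph{if they obey the covariance law
(\ref{cov}) and the conservation law (\ref{cons}), and agree with the known
current for $w=0$, then $\tilde J_K=J_K$ for all $K$}.

Multiplying (\ref{cons}) on the right by $\eta^0$ gives
$\tilde J_K\Gamma(K)\eta^0=0$. Multiplying it by $\Gamma(K)$, which
anticommutes with $\eta^0$ and squares to $m\cdot w$, then gives
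$(m\cdot w)\tilde J_K=0$. Both currents therefore vanish for
$m\cdot w\ne0$. For $m\cdot w=0$ and $k\neq0$ it suffices to find Morita
transformations that lead to $w'=0$, and the point to check is that $A$ can
be kept invertible. A $GL(p,Z)$ change of basis brings $m$ to
$(m_1,0,\cdots,0)$. If $m_1\neq0$, then $w^1=0$, and a change of basis in
the other directions brings $w$ to $(0,w^2,0,\cdots,0)$. If $m=0$ we bring
$w$ to this form directly. Now act in the directions $1,2$ with
\begin{equation}
a=a_0\mathbf{1},\quad b=-b_0\epsilon,\quad c=c_0\epsilon,\quad
d=d_0\mathbf{1},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where the integers satisfy $a_0d_0-b_0c_0=1$. Then
\begin{equation}
w'=(0,\,d_0w^2-c_0m_1,\,0,\cdots,0),\qquad
\det A=(a_0+b_0\Te^{12})^2 .
\end{equation}
The choice $(c_0,d_0)=(w^2,m_1)/\gcd(w^2,m_1)$ gives $w'=0$. If
$(a_0,b_0)$ completes this pair to a unimodular matrix, so does
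$(a_0+c_0,b_0+d_0)$. Were $\det A$ zero for both, the unimodular matrix
would annihilate the vector $(1,\Te^{12})$. One of the two choices is
therefore a Morita transformation, and for it
$\tilde J_K=\chi\tilde J'_{K'}\hat h=\chi J'_{K'}\hat h=J_K$, as claimed.

The symmetrized trace \cite{AT} omits derivative and commutator
corrections, and straight lines describe only the lowest closed string
states. Both restrictions are lifted in the sigma model description, where
a disk amplitude is an average of a supersymmetric Wilson loop
\cite{CLNY}. On the noncommutative plane the loop becomes a curved open
line \cite{DK}. We now take a constant Euclidean background, so that $G$ is
positive, and field strengths that are bounded in $t$. Let
\begin{equation}
\xi^\mu(\tau)=\sum_{n\ne0}\xi^\mu_ne^{2\pi in\tau},\qquad
\psi^\mu(\tau)=\sum_{r\neq0}\psi^\mu_re^{2\pi ir\tau}
\end{equation}
be a real contour and its anticommuting partner. In the NS-NS sector $r$ is
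half-integral, and we define
\begin{equation}
\Psi_K[\xi,\psi]=\Tr\Big(e^{\xi(0)\cdot\na}\,
\mathrm{P}e^{\int_0^1d\tau\,[(\ell+\dot\xi)\cdot\na
+\frac12\psi\cdot F\psi]}\,e^{-\xi(0)\cdot\na}\,U_m\Big),
\label{Psi}
\end{equation}
with later $\tau$ ordered to the right. In the R-R sector $r$ is integral
and $\psi$ in (\ref{Psi}) is replaced by $\eta+\psi$.

The contour $\gamma$ in (\ref{Psi}) runs straight from $0$ to $\xi(0)$,
then along $\ell\tau+\xi(\tau)$, and then straight to $\ell$. Because
$\na^P$ has constant curvature, its transport along $\gamma$ is
$e^{\ell\cdot\na^P}\exp(-i\pi\int\gamma\cdot\beta\,d\gamma)$. As $\xi$ has
zero mean, the three pieces contribute $0$,
$\ell\cdot\beta\xi(0)+\int\xi\cdot\beta\dot\xi\,d\tau$ and
$-\ell\cdot\beta\xi(0)$ to this integral. Repeating (\ref{line}) we find in
the NS-NS sector
\begin{equation}
\Psi'_{K'}[A^{-t}\xi,A^{-t}\psi]
=\chi(k)|\det A|^{-1/2}e^{-I_\beta}\Psi_K[\xi,\psi],
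\label{curved}
\end{equation}
where for an antisymmetric matrix $f$
\begin{equation}
I_f=\int_0^1d\tau\,\big(i\pi\,\xi\cdot f\dot\xi
+\tfrac12\psi\cdot f\psi\big)
=-4\pi^2\sum_{n>0}n\,\xi_{-n}\cdot f\xi_n
+\sum_{r>0}\psi_{-r}\cdot f\psi_r .
\label{I}
\end{equation}
In the R-R sector the right side of (\ref{curved}) is multiplied by
$e^{-\frac12\eta\cdot\beta\eta}$ and conjugated by $\hat h$.

The closed string oscillators can be represented on functions of the same
variables. The nonzero modes of the momentum and winding densities
transform like $m$ and $w$, and the shift $w\to w-\Te m$ preserves their
commutators. We may thus represent the modes of $\ell$ by $\dot\xi$ and
those of $m$ by $(2\pi i)^{-1}\delta/\delta\xi$, with momentum and winding
exchanged in the transverse directions as in (\ref{NLdef}). The fermions
are represented by $\psi$ and $\delta/\delta\psi$. Define $I_G$ by the last
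expression in (\ref{I}) with $f=G$. The function $e^{I_G+I_\Phi}$ obeys
$m_n=(G+\Phi)\ell_n$ and $m_{-n}=-(G-\Phi)\ell_{-n}$ for $n>0$, and
likewise for the fermions. In terms of the original momenta and windings
these are the vacuum conditions $m_n=Ew_n$ and $m_{-n}=-E^tw_{-n}$. The
oscillator states are therefore $\varphi\,e^{I_G+I_\Phi}$, with $\varphi$ a
polynomial in the modes.

T-duality acts on such a function by multiplication with $e^{I_\beta}$
followed by the change of variables to $A^{-t}\xi$ and $A^{-t}\psi$.
Indeed, differentiation shows that this operation implements (\ref{tri}) on
every mode. By (\ref{open}) it maps the vacuum to the dual vacuum, and so
it acts on the polynomial by
$\varphi'(A^{-t}\xi,A^{-t}\psi)=\varphi(\xi,\psi)$.

Let $\langle\cdots\rangle_\ep$ be the normalized Gaussian average with
weight $e^{I_G}$, regulated by inserting $e^{\ep n}$ and $e^{\ep r}$ in the
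two sums of $I_G$. We define the regulated disk couplings as
\begin{equation}
Z^{NS}_K(\varphi)=\frac{\sqrt{\det G}}{G_s}\,
\langle\varphi\,e^{I_\Phi}\Psi_K\rangle_\ep,\qquad
Z^{R}_K(\varphi,C)=\omega\,\langle\varphi\,e^{I_\Phi}\Psi_K\rangle_\ep\,C .
\label{Z}
\end{equation}
They are finite for $\ep>0$. The contour $\xi$ is almost surely smooth and
the transports are unitary. In a $G$-orthonormal frame each monomial in the
rescaled variables $e^{\ep|r|/2}\psi_r$ has average $0$ or $\pm1$, and the
coefficients of $\psi(\tau)$ in these variables are absolutely summable.
The term with $n$ field strengths is therefore bounded by a multiple of
$\kappa^n/n!$ for some constant $\kappa$.

For $F$ constant and proportional to the identity, $\Psi_0=e^{I_F}\Tr1$ in
the NS-NS sector, and the Gaussian integrals give
\begin{equation}
\langle e^{I_{F+\Phi}}\rangle_\ep
=\prod_{n\ge1}\frac{D(\ep n-\ep/2)}{D(\ep n)},\qquad
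D(s)=\det\big(1+e^{-s}G^{-1}(F+\Phi)\big).
\end{equation}
The logarithm of the product is a Riemann sum for
$-\frac12\int_0^\infty(\ln D)'ds=\frac12\ln D(0)$. Hence $Z_0^{NS}(1)$
tends to the DBI Lagrangian $\cL\Tr1$ as $\ep\to0$, which confirms the
normalization in (\ref{Z}).

For general fields, the first relation in (\ref{open}) shows that the
change of variables preserves the regulated average. The second gives
$I_{\Phi'}[A^{-t}\xi,A^{-t}\psi]=I_\Phi+I_\beta$, which cancels
$e^{-I_\beta}$ in (\ref{curved}). The remaining factors, other than
$\chi$, are cancelled by $\sqrt{\det G'}/G_s'$ in the NS-NS sector and by
$\omega\hat h$ in the R-R sector. We arrive at
\begin{equation}
Z'^{NS}_{K'}(\varphi')=\chi(k)Z^{NS}_K(\varphi),\qquad
Z'^{R}_{K'}(\varphi',\hat hC)=\chi(k)Z^R_K(\varphi,C).
\end{equation}
The sign $\chi(k)$ is the one carried by the dual closed string state.
Therefore \emph{for every $\ep>0$ the disk coupling to each oscillator
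state is invariant under the combined Morita and T-duality transformation}.
No expansion in $\al$ or in derivatives has been made.

We have shown that a Morita bimodule acts on open Wilson lines exactly as
T-duality acts on closed string states, including the cocycle sign. This
extends the invariance of the DBI and WZ actions from constant backgrounds
to backgrounds with momentum and winding, for rational and irrational $\Te$
and with the transverse scalars present. The R-R current is conserved, and
its winding components are determined by its momentum components. At finite
cutoff the invariance also holds for the full disk couplings.

Some questions lie outside these results. We took (\ref{DBI}) and
(\ref{Z}) from the standard smearing and sigma model prescriptions and did
not rederive them from scattering amplitudes. We have not removed the
cutoff for non-constant gauge fields, although any subtraction that depends
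only on the covariant data $G$, $F+\Phi$ and their covariant derivatives
would be expected to keep the symmetry. It would be interesting to include
the world-volume fermions, and to learn what replaces (\ref{main}) when
$a+b\Te$ is singular, as it is for the ordinary Nahm transformation.

\begin{thebibliography}{99}
\bibitem{CDS} A. Connes, M.R. Douglas and A. Schwarz, JHEP \textbf{02}
(1998) 003, hep-th/9711162.
\bibitem{RS} M.A. Rieffel and A. Schwarz, math/9803057.
\bibitem{AS} A. Schwarz, Nucl. Phys. \textbf{B534} (1998) 720,
hep-th/9805034.
\bibitem{PS} B. Pioline and A. Schwarz, JHEP \textbf{08} (1999) 021,
hep-th/9908019.
\bibitem{Li} H. Li, J. Reine Angew. Math. \textbf{576} (2004) 167,
math/0303123.
\bibitem{BMZ} D. Brace, B. Morariu and B. Zumino, Nucl. Phys.
\textbf{B549} (1999) 181, hep-th/9811213.
\bibitem{FOT} M. Fukuma, T. Oota and H. Tanaka, hep-th/9907132;
S.F. Hassan, hep-th/9912236.
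\bibitem{HV} C. Hofman and E. Verlinde, JHEP \textbf{12} (1998) 010,
hep-th/9810116; Nucl. Phys. \textbf{B547} (1999) 157, hep-th/9810219.
\bibitem{SR} S. Ryang, hep-th/0003204.
\bibitem{SW} N. Seiberg and E. Witten, JHEP \textbf{09} (1999) 032,
hep-th/9908142.
\bibitem{WYS} P. Wang, R.-H. Yue and K.-J. Shi, hep-th/0010001.
\bibitem{LM} H. Liu and J. Michelson, hep-th/0104139; hep-th/0107172.
\bibitem{IIKK} N. Ishibashi, S. Iso, H. Kawai and Y. Kitazawa,
hep-th/9910004.
\bibitem{Liu} H. Liu, hep-th/0011125; S.R. Das and S.P. Trivedi,
hep-th/0011131; H. Liu and J. Michelson, hep-th/0101016.
\bibitem{OO} Y. Okawa and H. Ooguri, hep-th/0104036.
\bibitem{MS} S. Mukhi and N.V. Suryanarayana, hep-th/0104045.
\bibitem{My} R.C. Myers, JHEP \textbf{12} (1999) 022, hep-th/9910053;
W. Taylor and M. Van Raamsdonk, hep-th/9910052.
\bibitem{Ci} C. Ciocarlie, hep-th/0105253.
\bibitem{AMNS} J. Ambj{\o}rn, Y.M. Makeenko, J. Nishimura and R.J. Szabo,
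hep-th/0004147; K. Saraikin, hep-th/0005138.
\bibitem{GT} Z. Guralnik and J. Troost, hep-th/0103168.
\bibitem{KS} A. Konechny and A. Schwarz, hep-th/9811159; hep-th/0012145.
\bibitem{KZ} T. Kugo and B. Zwiebach, hep-th/9201040.
\bibitem{DRS} D. Du\`o, R. Russo and S. Sciuto, arXiv:0709.1805;
P. Di Vecchia, A. Liccardo, R. Marotta, I. Pesando and F. Pezzella,
arXiv:0709.4149.
\bibitem{HKZ} C. Hull and B. Zwiebach, arXiv:0904.4664; O. Hohm,
S.K. Kwak and B. Zwiebach, arXiv:1107.0008.
\bibitem{Bi} J.-M. Bismut, Commun. Math. Phys. \textbf{98} (1985) 213.
\bibitem{TTU} T. Takayanagi, S. Terashima and T. Uesugi, hep-th/0012210;
T. Asakawa, S. Sugimoto and S. Terashima, hep-th/0108085.
\bibitem{HM} F. Han and V. Mathai, arXiv:1405.1320; arXiv:2504.20358.
\bibitem{AT} A.A. Tseytlin, Nucl. Phys. \textbf{B501} (1997) 41,
hep-th/9701125.
\bibitem{CLNY} C.G. Callan, C. Lovelace, C.R. Nappi and S.A. Yost, Nucl.
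Phys. \textbf{B308} (1988) 221; A.A. Tseytlin, hep-th/9908105.
\bibitem{DK} K. Okuyama, hep-th/9910138; A. Dhar and Y. Kitazawa,
hep-th/0106217; K. Murakami and T. Nakatsu, hep-th/0211232.
\end{thebibliography}
\end{document}
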